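\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\hh}{HH}
\DeclareMathOperator{\tc}{TC}
\DeclareMathOperator{\tp}{TP}
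\DeclareMathOperator{\tf}{TF}
\DeclareMathOperator{\kth}{K}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cofib}{cofib}

\title[$K$-theory of smooth ring spectra]{Algebraic $K$-theory of smooth ring spectra in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral algebraic $K$-groups of every $E_2$-ring whose homotopy ring is even and smooth over a perfect field of characteristic $p$. No connectivity hypothesis is made. The answer is the $K$-theory of the homotopy ring, regarded as an ordinary ring, plus finitely many weight spaces of its crystalline cohomology. For this we prove that such $E_2$-rings are formal as $E_1$-rings, and we establish a fundamental theorem of $K$-theory for formal DGAs with regular homology in any characteristic. We also determine all the algebraic $K$-groups of the unoriented cobordism spectrum $MO$.
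\end{abstract}
\maketitle

\section{Introduction}

There are few ring spectra whose algebraic $K$-groups are known in all degrees. Trace methods usually give an answer only after smashing with a finite complex, and they apply directly only to connective rings. One exception is the topological Hochschild homology of a perfect field $k$ of characteristic $p$, whose homotopy ring is a polynomial algebra $k[x_2]$ on a class of degree $2$.

\begin{thm}[Bay{\i}nd{\i}r--Moulinos \cite{BM}]\label{thm bm}
The relative group $\kth_{2r+1}(\thh(k),k)$ is the group $\W_r(k)$ of big Witt vectors of length $r$, and the even relative groups vanish.
\end{thm}

As an $E_1$-ring, $\thh(k)$ is the formal DGA $k[x_2]$. Bay{\i}nd{\i}r and Moulinos point out that Quillen's equivalence $\kth(k[x])\simeq \kth(k)$ therefore fails when $x$ has degree $2$, and they propose a general study of the $K$-theory of formal DGAs. One would like to know how the $K$-theory of a ring spectrum differs from that of its homotopy ring, and which invariant of the homotopy ring the Witt vectors represent. In this paper we answer both questions for smooth homotopy rings of characteristic $p$. The invariant is crystalline cohomology.

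Let $R=\bigoplus_{w\in\Z}R_w$ be a graded commutative $k$-algebra that is smooth over $k$. We call $w$ the \emph{weight}. The de Rham complex of a graded smooth $p$-adic lift of $R$ to $W(k)$ splits by weight, and we write $H^j_{\crys}(R)_w$ for the cohomology of its $p$-complete part of weight $w$. This group is killed by $w$. Our main result is the following.

\begin{thm}\label{thm main}
Let $A$ be an $E_2$-ring whose homotopy is concentrated in even degrees, and let $R$ be the graded ring with $R_w=\pi_{2w}A$. Suppose that $R$ is smooth over a perfect field $k\subset R_0$ of characteristic $p$. For every integer $n$ there is an isomorphism
\[
\kth_n(A)\;\cong\;\kth_n(R)\;\oplus\;\bigoplus_{r\geq 1}\ \bigoplus_{r<w\leq pr}H^{n-2r}_{\crys}(R)_w,
\]
where $\kth_n(R)$ denotes the $K$-theory of the underlying ungraded ring.
\end{thm}

The ring $A$ may be connective, periodic, or neither. For $R=k[x]$ with $x$ of weight $1$, the only non-zero groups of positive weight are $H^1_{\crys}(R)_w=W(k)/w$. Their sum over $r<w\leq pr$ is the $p$-typical decomposition of $\W_r(k)$, so we recover Theorem \ref{thm bm}.

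The first step of the proof replaces $A$ by a DGA.

\begin{thm}\label{thm formal}
Let $A$ be an $E_2$-ring such that $\pi_0A$ contains a perfect field $k$ of characteristic $p$. If $p$ is odd, assume that $\pi_*A$ is concentrated in even degrees. Suppose that $\pi_*A$ is either smooth over $k$, or a polynomial $k$-algebra on countably many homogeneous generators. Then $A$ is equivalent as an $E_1$-ring to the formal DGA $\pi_*A$.
\end{thm}

The second step makes trace methods available without connectivity, and it holds in every characteristic. For a graded ring $R$, let $R^{\sh}$ be the formal DGA with $R_w$ in degree $2w$. Let $\thh(R)(w)$ be the weight $w$ summand of the topological Hochschild homology of the discrete ring $R$, and let $\lambda_w$ be the representation $\C(1)\oplus\cdots\oplus\C(w)$ of the circle group $\T$. The following is a fundamental theorem for formal DGAs.

\begin{thm}\label{thm fundamental}
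Let $R$ be a $\Z$-graded commutative ring that is regular and Noetherian. There is an equivalence of spectra
\[
\kth(R^{\sh})\;\simeq\;\kth(R)\;\vee\;\tc\Big(\bigvee_{w>0}\thh(R)(w)\wedge S^{\lambda_w}\Big).
\]
\end{thm}

We prove this with a localization sequence and the theorem of the heart, as in the work of Blumberg--Mandell \cite{BlM} and Barwick--Lawson \cite{BaL}. We apply these to a connective DG category with infinitely many objects, rather than to the connective cover of $R^{\sh}$, whose homotopy ring need not be regular. The corresponding sequence for discrete rings is due to Van den Bergh \cite{VdB}. In the third step we evaluate the topological cyclic homology term. Here the main input is Hesselholt's description of the fixed points of $\thh$ by de Rham--Witt forms \cite{H96}.

At the prime $2$, a polynomial homotopy ring may also have generators of odd degree. This happens for the unoriented cobordism spectrum $MO$ and for $H\mathbb{F}_2\wedge H\mathbb{F}_2$. Theorem \ref{thm polynomial} gives the $K$-groups of such rings in closed form, and in particular we obtain the following.

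\begin{cor}\label{cor mo}
The group $\kth_n(MO)$ is the sum of $\kth_n(\mathbb{F}_2)$ and of the explicit finite $2$-groups $G_{n-|a|}(a)$ of Definition \ref{def G}, one for each monomial $a$ in $\pi_*MO$ with $n/2\leq|a|<n$.
\end{cor}

\subsection{Perspectives}
The cases of Theorem \ref{thm main} that we know of in the literature concern a single polynomial generator or coconnective rings. For $A=k[x_{2m}]$ the theorem gives $\kth_{2r+1}(A,k)\cong\W_{\lfloor r/m\rfloor}(k)$. This is proved for $p\nmid m$ by Angelini-Knoll and Bay{\i}nd{\i}r \cite{AKB}, who also refer to forthcoming work of Bay{\i}nd{\i}r, Land, Speirs and Tamme on general $m$.

For $R=S[x]$, with $S$ smooth of weight $0$ and $x$ of weight $1$, one has $H^j_{\crys}(R)_w\cong W_v\Omega_S^{j-1}$, where $v$ is the $p$-adic valuation of $w$. Hence
\[
\kth_n(S[x_2],S)\cong\bigoplus_{r\geq1}\W_r\Omega_S^{n-2r-1}.
\]
This agrees with Hesselholt's calculation for the coordinate axes \cite{H07}, which Land and Tamme \cite{LT} relate to $S[x_2]$. If $R$ has no elements of positive weight, then the crystalline terms vanish, in accordance with the d\'evissage theorem of Burklund and Levy \cite{BuL}.

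For an example of a different kind, let $\pi_*A=k[x_2,y_{-2}]$. This ring is unbounded in both directions and has no units of non-zero degree. Theorem \ref{thm main} gives
\[
\kth_{2r+1}(A)\cong \kth_{2r+1}(k)\oplus\bigoplus_{\substack{a,b\geq0\\ r<a-b\leq pr}}W(k)/(a,b).
\]
Similarly, $\kth_{2r+2}(A)$ is the sum of $\kth_{2r+2}(k)$ and of those terms above with $b>0$.

\begin{rem}
The $E_2$ hypothesis cannot be weakened to $E_1$. Connective Morava $K$-theory $k(n)$ has homotopy ring $\fp[v_n]$, so our formula would make its positive even $K$-groups vanish. However, $\kth_{2p^{n+1}-2}(k(n))\neq0$ by \cite{AKB}.
\end{rem}

\subsection{Future directions}
Our results do not reach ring spectra of positive finite height, since these are never formal. For formal DGAs in mixed characteristic, Theorem \ref{thm fundamental} reduces the problem to the equivariant homotopy groups of $\thh(R)$, but we do not evaluate them. It is natural to ask for a version of Theorem \ref{thm main} in which prismatic cohomology replaces crystalline cohomology.

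\medskip
\textbf{Outline:} Theorem \ref{thm formal} is proved in Section \ref{sec formal}, which uses no $K$-theory. Section \ref{sec trace} collects the facts about trace methods that we need. In Section \ref{sec shear} we compare $\thh$ of a formal DGA with $\thh$ of its homology, and in Section \ref{sec fundamental} we deduce Theorem \ref{thm fundamental}. The proof of Theorem \ref{thm main} is completed in Section \ref{sec calc}. Section \ref{sec mo} treats polynomial homotopy rings and $MO$.

\textbf{Conventions:} Throughout, $k$ is a perfect field of characteristic $p$, smooth algebras are of finite type, and $K$-theory is non-connective. We identify a DGA with the associated $E_1$-ring. For a functor $F$ and a map $A\to B$, we write $F(A,B)$ for the fiber of $F(A)\to F(B)$.

\section{Formality of $E_2$-rings with smooth homotopy}\label{sec formal}

In this section we prove Theorem \ref{thm formal}. Let $A$ be as in that theorem. By Dunn additivity, the multiplication $A\wedge A\to A$ is a map of $E_1$-rings. Therefore two $E_1$-maps $B\to A$ and $B'\to A$ extend to an $E_1$-map $B\wedge B'\to A$. We use this standard observation repeatedly.

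\begin{lem}\label{lem field}
There is an $E_1$-map $Hk\to A$ inducing the inclusion $k\subset\pi_0A$.
\end{lem}

\begin{proof}
By the Hopkins--Mahowald theorem, $H\fp$ is the free $E_2$-ring with $p=0$ \cite[Theorem 4.18]{MNN}. This gives a map $H\fp\to A$. Let $\sph_{W}$ be the spherical Witt vectors of $k$, a connective $E_\infty$-ring with $H\fp\wedge\sph_W\simeq Hk$ \cite[Example 5.2.7]{Lu}. It suffices to lift the $E_1$-map $\sph_W\to Hk\to H\pi_0A$ along the Postnikov tower of $\tau_{\geq0}A$.

The obstructions lie in the groups $\thh^{i+2}(\sph_W;\pi_iA)$ for $i\geq 1$. The two actions of $k$ on $\pi_iA$ agree, so these groups are computed by $Hk$-linear maps out of
\[
\thh(\sph_W;Hk)\simeq\hh(k/\fp).
\]
Since $k$ is perfect, this spectrum is $Hk$. Hence the obstruction groups vanish.
\end{proof}

Choose homogeneous generators $x_1,x_2,\ldots$ of the $k$-algebra $\pi_*A$. Each of them gives a map to $A$ from the free $E_1$-ring on a sphere. Multiplying these maps with the one from Lemma \ref{lem field}, and passing to a sequential colimit if necessary, we obtain an $E_1$-map
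\[
P=k[x_1,x_2,\ldots]\to A
\]
from a formal DGA. It is surjective on homotopy groups. If $\pi_*A$ is polynomial on the $x_i$, it is an equivalence, and this proves the second case of the theorem.

Now suppose that $\pi_*A$ is smooth, and take finitely many generators. Let $J\subset P$ be the kernel of the map to $\pi_*A$. Let $Q=\lim_m P/J^m$ be the completion in graded rings, regarded as a formal DGA.

\begin{lem}\label{lem completion}
The $E_1$-map $P\to A$ extends to an $E_1$-map $Q\to A$.
\end{lem}

\begin{proof}
Let $f_1,\ldots,f_c$ be homogeneous generators of $J$, and let $C$ be the tensor product over $P$ of the fibers of the maps $P\to P[f_i^{-1}]$. Since $P$ is strictly commutative, $C\to P$ is a map of $P$-bimodules. The homotopy of $P[f_i^{-1}]\wedge_PA$ is $(\pi_*A)[f_i^{-1}]=0$. Therefore $C\wedge_PA\to A$ is an equivalence of $(P,A)$-bimodules.

Since $P$ is Noetherian, $Q$ is flat over $P$ and $Q/J^mQ=P/J^m$. The homology of $C$ is $J$-power torsion, so $C\to Q\wedge_PC$ is an equivalence. Thus $Q\wedge_PC\wedge_PA$ is a $(Q,A)$-bimodule whose underlying $(P,A)$-bimodule is $A$. The action map $Q\to\End_A(A)\simeq A$ is the required extension.
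\end{proof}

On homotopy groups, $Q\to A$ is a map of $P$-algebras, so it is the projection $Q\to Q/JQ=\pi_*A$. We claim that this projection has a section in graded rings. Indeed, by smoothness a graded section $\pi_*A\to P/J^m$ lifts to a $k$-algebra map $s\colon\pi_*A\to P/J^{m+1}$. The components of $s$ that change the degree take values in the square-zero ideal $J^m/J^{m+1}$. Hence the degree-preserving component of $s$ is again a $k$-algebra map, and the claim follows by induction.

A graded section is a map of formal DGAs, and the composite $\pi_*A\to Q\to A$ is an equivalence. This proves Theorem \ref{thm formal}.

\section{Trace methods}\label{sec trace}

The theorem of Dundas, Goodwillie and McCarthy \cite{DGM} holds for rings with several objects \cite{ES}. We use it in the following form. If $\B$ is a small spectral category with connective mapping spectra, then the cyclotomic trace is an equivalence
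\begin{equation}\label{eq dgm}
\kth(\B,\pi_0\B)\simeq\tc(\B,\pi_0\B).
\end{equation}

If the mapping spectra of $\B$ are graded, then $\thh(\B)$ is a wedge of $\T$-spectra $\thh(\B)(w)$. The Frobenius at a prime $\ell$ is given by maps
\[
\varphi\colon\thh(\B)(w)\to\thh(\B)(\ell w)^{tC_\ell},
\]
see \cite[Section 4]{BM} and \cite[Appendix A]{AMMN}. Suppose that $X=\bigvee_{w>0}X(w)$ is a connective cyclotomic spectrum with a decomposition of this kind. If each $X(w)$ is an $H\fp$-module and the connectivity of $X(w)$ tends to infinity, then the wedge is also a product. The formula of Nikolaus and Scholze \cite{NS} then gives a fiber sequence
\begin{equation}\label{eq ns}
\tc(X)\to\prod_{w>0}X(w)^{h\T}\xrightarrow{\varphi-\can}\prod_{w>0}X(w)^{t\T}.
\end{equation}
Here $\can$ preserves the weight and $\varphi$ multiplies it by $p$.

Finally, we recall from \cite[Section IV.4]{NS} and \cite[Section 6]{BMS} that
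\begin{gather*}
\thh_*(k)=k[\mu],\qquad \tp_*(k)=W(k)[t^{\pm1}],\\
\tc^-_*(k)=W(k)[t,\mu]/(t\mu-p),
\end{gather*}
where $|\mu|=2$ and $|t|=-2$. The Frobenius identifies $\thh(k)^{tC_p}$ with $\thh(k)[\mu^{-1}]$. There is also a $\T$-equivariant $E_\infty$-map $H\Z\to\thh(\fp)$, where $\T$ acts trivially on $H\Z$.

\section{$\thh$ of formal DGAs}\label{sec shear}

Let $\B=\bigvee_{w\geq0}\B_w$ be a non-negatively graded spectral category with connective mapping spectra. We define $\B^{\sh}$ to be the spectral category with the same objects and with
\[
\B^{\sh}_w=\B_w\wedge S^{\C^w},
\]
where composition concatenates the sphere coordinates. We have $H\Z\wedge\bigvee_wS^{\C^w}\simeq\Z[x_2]$ as graded DGAs. So if $\B$ is discrete, then $\B^{\sh}$ is the formal DG category with $\B_w$ in degree $2w$.

The isomorphism $\T\cong\T/C_\ell$ identifies $\lambda_w$ with $\lambda_{\ell w}^{C_\ell}$. This allows for the following definition.

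\begin{defn}\label{def X}
For a $\Z$-graded spectral category $\B$, let $T(w)=\thh(\B)(w)$. We let $X(\B)$ be the cyclotomic spectrum $\bigvee_{w>0}T(w)\wedge S^{\lambda_w}$ with Frobenius maps
\begin{equation}\label{eq frob}
T(w)\wedge S^{\lambda_w}\xrightarrow{\varphi\wedge 1}T(\ell w)^{tC_\ell}\wedge S^{\lambda_{\ell w}^{C_\ell}}\to\big(T(\ell w)\wedge S^{\lambda_{\ell w}}\big)^{tC_\ell}.
\end{equation}
\end{defn}

The next result is a variant of the familiar description of $\thh$ of a tensor algebra, compare \cite{LM}.

\begin{prop}\label{prop shear}
If $\B$ is non-negatively graded, then there is an equivalence of cyclotomic spectra $\thh(\B^{\sh},\B_0)\simeq X(\B)$.
\end{prop}

\begin{proof}
We take a cofibrant model of $\B$ in orthogonal spectra. Then $\thh$ is the cyclic bar construction, and its cyclotomic structure is induced by the diagonal maps to geometric fixed points \cite{ABGHLM}.

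Let $N(w)$ be the weight $w$ part of the cyclic nerve of the monoid $\mathbb{N}$. Its $q$-simplices are the tuples $\mathbf{w}=(w_0,\ldots,w_q)$ with sum $w$. The spectrum $Y=\thh(\B)(w)$ is the realization of a cyclic spectrum of the form
\[
[q]\mapsto\bigvee_{\mathbf{w}\in N(w)_q}Y_{\mathbf{w}}.
\]
For $\B^{\sh}$, the summand $Y_{\mathbf{w}}$ is replaced by $Y_{\mathbf{w}}\wedge S^{V_{\mathbf{w}}}$, where $V_{\mathbf{w}}=\C^{w_0}\oplus\cdots\oplus\C^{w_q}$. The cyclic structure maps act on these vector spaces by permuting coordinates. Hence the $V_{\mathbf{w}}$ realize to a $\T$-equivariant Hermitian vector bundle $V_w$ on $|N(w)|$.

In each level of $Y$, every point other than the base point lies over a point of $|N(w)|$. For an equivariant Hermitian bundle $V$ on $|N(w)|$, let
\[
Y^V\subset Y\wedge\mathrm{Th}(V)
\]
consist of the base point and of those $y\wedge v$ for which $y$ and $v$ lie over the same point. This construction is continuously functorial in isometries of bundles, and it takes the trivial bundle with fiber $\lambda$ to $Y\wedge S^\lambda$. Realization commutes with smash products and finite limits, so
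\[
\thh(\B^{\sh})(w)=Y^{V_w}.
\]

By \cite[Section 7]{HM}, we have $|N(w)|\cong\T\times_{C_w}\Delta^{w-1}$. This space deformation retracts equivariantly onto the orbit $\T/C_w$ of the barycenter of the simplex $(1,\ldots,1)$. The fiber of $V_w$ at the barycenter is the regular representation of $C_w$, and so is the restriction of $\lambda_w$ to $C_w$. Therefore $V_w$ is isomorphic to the trivial bundle with fiber $\lambda_w$. Choosing such an isomorphism for each $w$, we obtain $\T$-equivalences $\thh(\B^{\sh})(w)\simeq T(w)\wedge S^{\lambda_w}$.

The cyclotomic structure map at $\ell$ covers the homeomorphism $|N(w)|\cong|N(\ell w)|^{C_\ell}$ that repeats a tuple $\ell$ times. On the sphere coordinates it is the diagonal isomorphism $V_w\cong V_{\ell w}^{C_\ell}$, which we may rescale to an isometry. In our trivializations, this differs from the standard isomorphism $\lambda_w\cong\lambda_{\ell w}^{C_\ell}$ by an equivariant automorphism of the trivial bundle. The group of such automorphisms is homotopy equivalent to the group of $C_w$-equivariant isometries of $\lambda_w$. This is $U(1)^w$, which is connected. Hence the Frobenius is equivariantly homotopic to \eqref{eq frob}. No compatibility between different primes is required in the definition of cyclotomic spectra in \cite{NS}, so this finishes the proof.
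\end{proof}

\section{The fundamental theorem for formal DGAs}\label{sec fundamental}

In this section we prove Theorem \ref{thm fundamental}. Let $R$ be a $\Z$-graded regular Noetherian ring. For $d\in\{0,2\}$, let $\A_d$ be the DG category whose objects are the integers, whose differential is zero, and whose morphisms are
\[
\A_d(i,j)=\bigoplus_{w\geq0}R_{j-i+w}\,u^w.
\]
Here all of $R$ lies in degree $0$ and $u$ has degree $d$. A module over $\A_d$ is a weight-graded DG module over $R[u]$, where $u$ has weight $-1$. Let $\A$ be the part of $\A_d$ with $w=0$. It is a retract of $\A_d$, and its modules are the complexes of graded $R$-modules. Note that $\A_2$ is connective with $\pi_0\A_2=\A$, whatever the weights of $R$ are.

In $\A_d[u^{-1}]$, every representable module is a shift of the one represented by the object $0$. The endomorphism DGA of this object is $\bigoplus_{w\in\Z}R_wu^w$. We obtain Morita equivalences
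\begin{equation}\label{eq morita}
R\to\A_0[u^{-1}]\qquad\text{and}\qquad R^{\sh}\to\A_2[u^{-1}].
\end{equation}

\begin{prop}\label{prop localization}
There is an equivalence $\kth(R^{\sh})\simeq\kth(R)\vee\kth(\A_2,\A)$.
\end{prop}

\begin{proof}
Let $\mathcal{T}_d\subset\Perf(\A_d)$ be the thick subcategory generated by the cones of $u$ on the representable modules. These cones are the weight shifts of $R$, with $u$ acting by zero. There is a localization sequence
\[
\kth(\mathcal{T}_d)\to\kth(\A_d)\to\kth(\A_d[u^{-1}]).
\]

Since $R$ is regular, every finitely generated graded $R$-module is perfect. Hence $\mathcal{T}_d$ consists of the modules whose total homology is finitely generated over $R$ and killed by a power of $u$. The standard $t$-structure restricts to a bounded $t$-structure on $\mathcal{T}_d$ with Noetherian heart. The $K$-theory of such a category is that of its heart, by \cite{Bar} in non-negative degrees and by \cite{AGH} in negative degrees. The same applies to $\Perf(\A)$.

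Let $\iota\colon\Perf(\A)\to\mathcal{T}_d$ be restriction along $\A_d\to\A$. For $d=2$ it is an equivalence on hearts. For $d=0$ it satisfies the hypothesis of Quillen's d\'evissage theorem on hearts. In both cases it induces an equivalence on $K$-theory.

Let $b\colon\Perf(\A)\to\Perf(\A_d)$ be extension of scalars. Multiplication by $u$ gives a cofiber sequence of exact functors $\Sigma^db\tau\to b\to \iota$, where $\tau$ shifts the weight by one. Since $d$ is even, additivity identifies the first map of the localization sequence with $b\circ(1-\tau)$. Furthermore, $b$ is the inclusion of the first summand of
\[
\kth(\A_d)\simeq\kth(\A)\vee\kth(\A_d,\A).
\]
We deduce that
\[
\kth(\A_d[u^{-1}])\simeq\cofib\big(1-\tau\colon\kth(\A)\to\kth(\A)\big)\vee\kth(\A_d,\A).
\]

For $d=0$ the second summand vanishes. Indeed, $\kth(\A)$ and $\kth(\A_0)$ are the $K$-theories of $\mathbb{G}_m$-equivariant coherent sheaves on $\operatorname{Spec}R$ and on an equivariant line bundle over it, and these agree by homotopy invariance \cite[Theorem 4.1]{Th}. By \eqref{eq morita}, the first summand is therefore $\kth(R)$. This summand does not depend on $d$, so the case $d=2$ gives the result.
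\end{proof}

We now grade $\A_0$ and $\A_0[u^{-1}]$ by the exponent of $u$. Then $\A_2=\A_0^{\sh}$, and the functor $R\to\A_0[u^{-1}]$ preserves the grading.

\begin{lem}\label{lem positive}
For $w>0$, both of the maps
\[
\thh(\A_0)(w)\to\thh(\A_0[u^{-1}])(w)\leftarrow\thh(R)(w)
\]
are equivalences.
\end{lem}

\begin{proof}
The second map is a summand of the equivalence induced by \eqref{eq morita}. For the first, let $M$ be the $\A$-bimodule $M(i,j)=R_{j-i+1}u$. It is invertible, and $\A_0$ and $\A_0[u^{-1}]$ are the twisted polynomial and twisted Laurent extensions of $\A$ generated by $M$. If $\B$ is either of them, there is an exact sequence of graded $\B$-bimodules
\[
0\to\B\otimes_{\A}M\otimes_{\A}\B\to\B\otimes_{\A}\B\to\B\to0.
\]
The tensor products agree with the derived ones, since $\B$ is projective over $\A$ on either side. Applying $\thh(\B;-)$ and taking the part of weight $w$, we obtain a cofiber sequence
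\[
\thh(\A;M\otimes_{\A}\B_{w-1})\to\thh(\A;\B_w)\to\thh(\B)(w).
\]
For $w\geq1$, the first two terms are the same for both choices of $\B$.
\end{proof}

The maps in Lemma \ref{lem positive} are induced by graded functors, so they commute with the Frobenius maps. Together with \eqref{eq dgm} and Proposition \ref{prop shear}, this gives
\[
\kth(\A_2,\A)\simeq\tc(\A_0^{\sh},\A)\simeq\tc(X(\A_0))\simeq\tc(X(R)).
\]
Theorem \ref{thm fundamental} now follows from Proposition \ref{prop localization}.

\begin{rem}
If $R$ is non-negatively graded, then \eqref{eq dgm} and Proposition \ref{prop shear} give $\kth(R^{\sh},R_0)\simeq\tc(X(R))$ directly. For this, $R$ need not be regular or commutative.
\end{rem}

\section{Calculation of $\tc_*(X(R))$}\label{sec calc}

From now on, $R$ is a graded smooth $k$-algebra and $w>0$. Let $T(w)=\thh(R)(w)$, and write
\[
\tc^-(w)=T(w)^{h\T},\qquad\tp(w)=T(w)^{t\T},\qquad\tf(w)=\operatorname*{holim}_FT(w)^{C_{p^m}}.
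\]
We interpret $T(w/p)$ and $\tf(w/p)$ as zero when $p\nmid w$, and we abbreviate $H^j_{\crys}(R)_w$ to $H^j_w$.

\subsection{The discrete ring}
The norm-restriction squares \cite{HM} split by weight. In the limit they give a pullback square
\begin{equation}\label{eq square}
\begin{tikzcd}
\tf(w)\ar[r]\ar[d,"\Gamma"']&\tf(w/p)\ar[d,"\hat\Gamma"]\\
\tc^-(w)\ar[r,"\can"]&\tp(w),
\end{tikzcd}
\end{equation}
where $\hat\Gamma=\varphi\circ\Gamma$. We have $\tf_*(\fp)=\Z_p[\sigma]$ with $|\sigma|=2$, and $\hat\Gamma$ carries $\sigma$ to a generator of $\tp_2(\fp)$, which we also denote by $\sigma$. We need two results of Hesselholt.

\begin{thm}[Hesselholt]\label{thm hesselholt}
Let $R$ be a smooth $k$-algebra.
\begin{enumerate}
\item There are ring isomorphisms $\pi_*\thh(R)^{C_{p^{m-1}}}\cong W_m\Omega^*_R[\sigma]$, and the inclusions of the de Rham--Witt complexes commute with $F$, $V$, $d$ and the Teichm\"uller maps \cite[Theorem B]{H96}.
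\item The Frobenius $\thh(R)\to\thh(R)^{tC_p}$ is an isomorphism on homotopy groups in all sufficiently large degrees \cite[Proposition 6.6]{H18}, \cite[Corollary 8.18]{BMS}.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop tp}
There are isomorphisms
\[
\tf_n(w)\cong\bigoplus_{i\geq0}H^{n-2i}_{pw}\,\sigma^i\qquad\text{and}\qquad\tp_n(w)\cong\bigoplus_{i\in\Z}H^{n-2i}_w\,\sigma^i
\]
of $\Z_p[\sigma]$-modules, under which $\hat\Gamma\colon\tf_n(w)\to\tp_n(pw)$ is the inclusion. If $p\nmid w$, then $\tp(w)=0$.
\end{prop}

\begin{proof}
The ring $W_m\Omega_R^*$ is generated by the elements $V^a[x]$ and $dV^a[x]$ with $x$ homogeneous. If $x$ has weight $e$, then under Theorem \ref{thm hesselholt}(1) these elements lie in the summand $T(p^{m-1-a}e)^{C_{p^{m-1}}}$. Hence each $W_m\Omega^j_R$ is a homogeneous subgroup. We say that the two elements above have \emph{algebraic weight} $e/p^a$. The algebraic weight is preserved by $d$ and by restriction, and $F$ multiplies it by $p$. We obtain
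\[
\pi_nT(w)^{C_{p^{m-1}}}\cong\bigoplus_{i\geq0}\big(W_m\Omega_R^{n-2i}\big)_{w/p^{m-1}}\,\sigma^i,
\]
where the subscript denotes the algebraic weight.

By \cite[III.1.4]{IR}, the map $F^m\colon W_{2m}\Omega^j_R\to W_m\Omega^j_R$ induces an isomorphism $W_m\Omega_R^j\cong H^j(W_m\Omega_R^\bullet)$. It restricts to an isomorphism
\[
\big(W_m\Omega_R^j\big)_{w/p^{m-1}}\cong H^j(W_m\Omega^\bullet_R)_{pw},
\]
and it carries $F$ on the left to the restriction map on the right.

Choose compatible graded smooth lifts of $R$ over the rings $W_m(k)$, with compatible lifts of Frobenius that multiply weights by $p$. These exist because $R$ is smooth and the obstruction groups are graded. The resulting quasi-isomorphisms from the de Rham complexes of the lifts to $W_m\Omega_R^\bullet$ preserve weights \cite[II.1]{Il}. Let $\Omega_e^\bullet$ be the limit of the weight $e$ parts of these de Rham complexes. It is $p$-complete and $p$-torsion free, and its cohomology is $H^*_e$. By Cartan's formula for the Euler vector field, multiplication by $e$ on $\Omega^\bullet_e$ is null-homotopic. So for $e\neq0$, the last term in the exact sequence
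\[
0\to H^j_e/p^m\to H^j(W_m\Omega_R^\bullet)_e\to H^{j+1}_e[p^m]\to0
\]
is pro-zero as $m$ varies, and the middle term is pro-isomorphic to $H^j_e$. This gives the formula for $\tf_n(w)$.

Each map $\varphi\colon T(w/p)\to T(w)^{tC_p}$ is a retract of the Frobenius of $\thh(R)$. By Theorem \ref{thm hesselholt}(2), the homotopy groups of its fiber are bounded above, and this remains true after taking homotopy fixed points. Using \eqref{eq square} and induction on the $p$-adic valuation of $w$, we find that $\Gamma$ and $\hat\Gamma$ are isomorphisms in large degrees. Since $\sigma$ acts invertibly on $\tp_*(w)$, it follows that
\[
\tp_*(w)=\tf_*(w/p)[\sigma^{-1}].
\]
This proves the remaining statements. Note that $H^*_w=0$ for $p\nmid w$, since it is killed by $w$.
\end{proof}

\begin{cor}\label{cor tcminus}
There is a short exact sequence
\[
0\to\tf_n(w)\xrightarrow{\Gamma}\tc^-_n(w)\to\bigoplus_{i<0}H_w^{n-2i}\,\sigma^i\to0,
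\]
in which the second map is $\can$ followed by the projection.
\end{cor}

\begin{proof}
The map $\hat\Gamma=\varphi\circ\Gamma$ is injective on all homotopy groups, and hence so is $\Gamma$. The two vertical maps in \eqref{eq square} have the same cofiber. They therefore have the same cokernel on homotopy groups.
\end{proof}

\subsection{The formal DGA}
Let $X(w)=T(w)\wedge S^{\lambda_w}$. The equivariant map $H\Z\to\thh(\fp)$ provides a Thom class
\[
\theta_w\in\pi_{2w}(\thh(\fp)\wedge S^{\lambda_w})^{h\T}.
\]
Multiplication by $\theta_w$ is a $\T$-equivalence $\Sigma^{2w}T(w)\simeq X(w)$, so it commutes with $\can$. It commutes with the Frobenius up to the following factor.

\begin{lem}\label{lem thom}
Under these equivalences, the Frobenius $\pi_nX(w)^{h\T}\to\pi_nX(pw)^{t\T}$ is the map
\[
c_w\,\sigma^{(1-p)w}\varphi\colon\tc^-_{n-2w}(w)\to\tp_{n-2pw}(pw)
\]
for some $c_w\in\Z_p^\times$.
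\end{lem}

\begin{proof}
Consider \eqref{eq frob} with $\thh(\fp)$ in place of $T(w)$ and $T(pw)$. The first map takes $\theta_w$ to a Thom class for $\thh(\fp)^{tC_p}$. The second map is an equivalence, because $S^{\lambda_{pw}}$ is obtained from its $C_p$-fixed points by attaching finitely many free $C_p$-cells. Hence the image of $\theta_w$ generates
\[
\pi_*(\thh(\fp)\wedge S^{\lambda_{pw}})^{t\T}
\]
as a module over $\tp_*(\fp)=\Z_p[\sigma^{\pm1}]$. The class $\can(\theta_{pw})$ is another generator, of degree $2pw$. The two generators thus differ by a factor $c_w\sigma^{(1-p)w}$. The lemma follows because the Frobenius of $\thh(R)$ is linear over that of $\thh(\fp)$.
\end{proof}

Fix an integer $n$. Let $D(w)=\pi_nX(w)^{h\T}$ and $E(w)=\pi_nX(w)^{t\T}$. We index the summands in Proposition \ref{prop tp} by $r=i+w$ and omit the powers of $\sigma$, so that
\[
E(w)=\bigoplus_{r\in\Z}H_w^{n-2r}.
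\]
Let $D'(w)\subset D(w)$ be the image of $\tf_{n-2w}(w)$, and let $E'(w)\subset E(w)$ be the sum of the terms with $w\leq pr$. Proposition \ref{prop tp}, Corollary \ref{cor tcminus} and Lemma \ref{lem thom} give the following.
\begin{enumerate}
\item[(a)] The Frobenius maps $D'(w)$ isomorphically onto $E'(pw)$. Indeed, both groups are the sum of the $H_{pw}^{n-2r}$ with $w\leq r$.
\item[(b)] The map $\can$ takes $D'(w)$ into the sum of the terms of $E(w)$ with $w\leq r$, and in particular into $E'(w)$. It induces an isomorphism
\[
D(w)/D'(w)\cong\bigoplus_{r<w}H_w^{n-2r}.
\]
\item[(c)] We have $E(w)=0$ for $p\nmid w$, and $D'(w)=0$ for $2w>n$.
\end{enumerate}
We obtain a map of short exact sequences, in which the products are over $w>0$.
\[
\begin{tikzcd}[column sep=small]
0\ar[r]&\prod D'(w)\ar[r]\ar[d,"\varphi-\can"]&\prod D(w)\ar[r]\ar[d,"\varphi-\can"]&\prod\bigoplus_{r<w}H_w^{n-2r}\ar[r]\ar[d,"\overline{\varphi}-\overline{\can}"]&0\\
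0\ar[r]&\prod E'(w)\ar[r]&\prod E(w)\ar[r]&\prod\bigoplus_{pr<w}H_w^{n-2r}\ar[r]&0
\end{tikzcd}
\]

On the left, $\varphi$ is an isomorphism by (a) and (c). The endomorphism $\varphi^{-1}\circ\can$ strictly lowers the weight, and only finitely many weights occur. It is therefore nilpotent, and the left vertical map is an isomorphism.

On the right, $pr<w$ implies $r<w$, because $w>0$. Thus the source is the direct sum of the target and of the group
\[
N_n=\bigoplus_{r\geq1}\ \bigoplus_{r<w\leq pr}H_w^{n-2r}.
\]
This sum is finite, since its terms vanish for $2r>n$. By (b), the map $\overline{\can}$ is the projection away from $N_n$. The map $\overline{\varphi}$ strictly raises the weight. By induction on the weight, $\overline{\varphi}-\overline{\can}$ restricts to a bijection on the summand complementary to $N_n$. Hence the right vertical map is surjective, and its kernel projects isomorphically onto $N_n$.

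We conclude that the middle map is surjective for every $n$, with kernel isomorphic to $N_n$. By \eqref{eq ns},
\[
\tc_n(X(R))\cong\bigoplus_{r\geq1}\ \bigoplus_{r<w\leq pr}H^{n-2r}_{\crys}(R)_w.
\]
If $A$ is as in Theorem \ref{thm main}, then $A\simeq R^{\sh}$ by Theorem \ref{thm formal}. Applying Theorem \ref{thm fundamental} finishes the proof of Theorem \ref{thm main}.

\section{Algebraic $K$-theory of $MO$}\label{sec mo}

In this section, $A$ is an $E_2$-ring with $\pi_*A=k[x_1,x_2,\ldots]$, where $x_i$ has degree $d_i>0$ and there are finitely many generators in each degree. Odd degrees can occur only for $p=2$. We identify a monomial with its sequence of exponents $a=(a_i)$, and we write $|a|=\sum a_id_i$ for its degree.

\begin{defn}\label{def G}
Let $a\neq0$ be a monomial involving exactly $s$ variables, and let $p^v$ be the largest power of $p$ that divides every $a_i$. Let $e$ be an integer. If $v=0$, or if all the variables of $a$ have even degree, we set
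\[
G_e(a)=\bigoplus_{\substack{j\leq e\\ j\equiv e\ (2)}}W_{v+1}(k)^{\binom{s-1}{j-1}}\ \oplus\bigoplus_{\substack{j>e\\ j\equiv e\ (2)}}W_v(k)^{\binom{s-1}{j-1}}.
\]
Otherwise we set
\[
G_e(a)=\bigoplus_{j\equiv e\ (2)}k^{\binom{s-1}{j}}.
\]
\end{defn}

\begin{thm}\label{thm polynomial}
For every integer $n$ there is an isomorphism
\[
\kth_n(A)\cong\kth_n(k)\oplus\bigoplus_{n/p\leq|a|<n}G_{n-|a|}(a).
\]
\end{thm}

The proof follows the method of \cite{Sp} and \cite{BM}. By Theorem \ref{thm formal}, $A$ is the smash product of $Hk$ with the free $E_1$-rings on the spheres $S^{d_i}$. In particular, $\kth(k)$ splits off $\kth(A)$. By \eqref{eq dgm}, the complement is the topological cyclic homology of
\[
\thh(A,k)\simeq\bigvee_{a\neq0}Y(a),\qquad Y(a)=\thh(k)\wedge B(a).
\]
Here, by the description of the cyclic bar construction of a free monoid,
\[
B(a)=\bigwedge_{a_i>0}B_{d_i}(a_i)\qquad\text{and}\qquad B_d(m)=\T_+\wedge_{C_m}(S^d)^{\wedge m}.
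\]
The space $B(a)$ is a finite $C_p$-complex. Its fixed points are $B(a/p)$ if $p$ divides $a$, and the base point otherwise. The Frobenius is induced by that of $\thh(k)$ and by the inclusion of fixed points.

\begin{lem}\label{lem ranges}
Let $a$ be a monomial in $s$ variables.
\begin{enumerate}
\item If $p\nmid a$, then $Y(a)^{t\T}=0$.
\item The map $\varphi\colon\pi_nY(a)^{h\T}\to\pi_nY(pa)^{t\T}$ is bijective for $n\geq|a|+s$.
\item The map $\can\colon\pi_nY(a)^{h\T}\to\pi_nY(a)^{t\T}$ is bijective for $n\leq|a|$.
\end{enumerate}
\end{lem}

\begin{proof}
Attaching finitely many free cells does not change the $C_p$-Tate construction. This gives (1), and it identifies $\varphi\colon Y(a)\to Y(pa)^{tC_p}$ with the map that inverts $\mu$. The homology of $B(a)$ with coefficients in $k$ lies in degrees between $|a|$ and $|a|+s$. Hence the fiber of $\varphi$ has no homotopy above degree $|a|+s-3$. The same holds for its homotopy fixed points, which gives (2). The fiber of $\can$ is $\Sigma Y(a)_{h\T}$, which has no homotopy below degree $|a|+1$. This gives (3).
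\end{proof}

\begin{lem}\label{lem koszul}
There is an isomorphism $\pi_nY(a)^{h\T}\cong G_{n-|a|}(a)$.
\end{lem}

\begin{proof}
We first describe $H\Z\wedge B_d(m)$ as an $H\Z$-module with $\T$-action. If $d$ is even or $m$ is odd, then $C_m$ preserves the orientation of $(S^d)^{\wedge m}$. In this case
\[
H\Z\wedge B_d(m)\simeq\Sigma^{dm}H\Z\wedge(\T/C_m)_+\simeq\Sigma^{dm+1}H\Z/(mt),
\]
where $H\Z/(mt)$ is the cofiber of the Euler class $mt\colon\Sigma^{-2}H\Z\to H\Z$. Otherwise, the only homology of $B_d(m)$ is $\Z/2$ in degree $dm$. The action is then necessarily trivial, and $H\Z\wedge B_d(m)\simeq\Sigma^{dm}H\Z/2$. In both cases there are two cells, in degrees $dm$ and $dm+1$.

On equivariant $\thh(k)$-modules that are finitely built from the unit, the functor $(-)^{h\T}$ to $\tc^-(k)$-modules is symmetric monoidal. So $Y(a)^{h\T}$ is a shift of the Koszul complex over $\tc^-(k)$ on $s$ elements, each equal to $a_it$ or to $2$. One of these elements, say $f$, divides all the others. In the first case of Definition \ref{def G}, $f$ is a unit multiple of $p^vt$; here we use that $t$ divides $p$. In the second case, $f=2$.

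The element $f$ is not a zero divisor, so $\tc^-(k)/f$ has homotopy only in even degrees. Therefore multiplication by $f$ on $\tc^-(k)/f$ is null-homotopic, and the other $s-1$ cofibers split. In the two cases we obtain, respectively,
\[
\bigvee_j\big(\Sigma^{|a|+j}\tc^-(k)/p^vt\big)^{\vee\binom{s-1}{j-1}}\quad\text{and}\quad\bigvee_j\big(\Sigma^{|a|+j}\tc^-(k)/2\big)^{\vee\binom{s-1}{j}}.
\]
Finally, $\pi_{2i}(\tc^-(k)/p^vt)$ is $W_{v+1}(k)$ for $i\geq0$ and $W_v(k)$ for $i<0$, while $\pi_{2i}(\tc^-(k)/p)=k$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm polynomial}]
The map $\varphi-\can$ in \eqref{eq ns} is a product of maps indexed by the chains $c,pc,p^2c,\ldots$ with $p\nmid c$. Fix such a chain and a degree $n$. If $n\leq|c|$, then $\can$ is bijective on $\pi_n$ for every member of the chain, and hence so is $\varphi-\can$.

Otherwise there is a unique member $a$ of the chain with $|a|<n\leq p|a|$. For each later member, $\can$ is bijective on $\pi_n$ by Lemma \ref{lem ranges}(3). Each earlier member $b$ satisfies $n>2|b|\geq|b|+s$, where $s$ is the number of variables of $b$. So $\varphi$ is bijective on $\pi_nY(b)^{h\T}$ by Lemma \ref{lem ranges}(2). Since $Y(c)^{t\T}=0$, the restriction of $\varphi-\can$ to the product of all the factors other than $\pi_nY(a)^{h\T}$ is bijective. Hence $\varphi-\can$ is surjective on $\pi_n$, with kernel isomorphic to $\pi_nY(a)^{h\T}$. The theorem now follows from Lemma \ref{lem koszul}.
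\end{proof}

The spectrum $MO$ is an $E_\infty$-ring. By Thom's theorem, $\pi_*MO$ is a polynomial algebra over $\mathbb{F}_2$ with one generator in each positive degree not of the form $2^i-1$. This proves Corollary \ref{cor mo}. The relative groups vanish for $n\leq2$, and the next ones are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
n&\kth_n(MO,\mathbb{F}_2)&n&\kth_n(MO,\mathbb{F}_2)\\ \hline
3&\Z/2&7&\Z/4\oplus(\Z/2)^4\\
4&0&8&(\Z/2)^3\\
5&\Z/4\oplus\Z/2&9&\Z/8\oplus\Z/4\oplus(\Z/2)^7\\
6&\Z/2&10&(\Z/2)^8
\end{array}
\]

\begin{rem}
Theorem \ref{thm polynomial} also applies to $H\fp\wedge MU$, to the chain algebras $\fp[\Omega SU(n)]$, and to $H\mathbb{F}_2\wedge H\mathbb{F}_2$. In the last case every generator has odd degree, so all the relative $K$-groups are elementary abelian $2$-groups.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKB} G. Angelini-Knoll and H. \"O. Bay{\i}nd{\i}r, \emph{On the integral algebraic K-theory of Morava K-theory}, arXiv:2607.21567.

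\bibitem{ABGHLM} V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson and M. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. \textbf{23} (2018).

\bibitem{AGH} B. Antieau, D. Gepner and J. Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. \textbf{216} (2019).

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem{Bar} C. Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. \textbf{151} (2015).

\bibitem{BaL} C. Barwick and T. Lawson, \emph{Regularity of structured ring spectra and localization in $K$-theory}, arXiv:1402.6038.

\bibitem{BM} H. \"O. Bay{\i}nd{\i}r and T. Moulinos, \emph{Algebraic $K$-theory of $\thh(\fp)$}, arXiv:2009.05827.

\bibitem{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

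\bibitem{BlM} A. Blumberg and M. Mandell, \emph{The localization sequence for the algebraic $K$-theory of topological $K$-theory}, Acta Math. \textbf{200} (2008).

\bibitem{BuL} R. Burklund and I. Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. \textbf{29} (2023).

\bibitem{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{ES} E. Elmanto and V. Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, Int. Math. Res. Not. (2022).

\bibitem{H96} L. Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. \textbf{177} (1996).

\bibitem{H07} L. Hesselholt, \emph{On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. \textbf{185} (2007).

\bibitem{H18} L. Hesselholt, \emph{Topological Hochschild homology and the Hasse--Weil zeta function}, Contemp. Math. \textbf{708} (2018).

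\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997).

\bibitem{Il} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

\bibitem{IR} L. Illusie and M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES \textbf{57} (1983).

\bibitem{LT} M. Land and G. Tamme, \emph{$K$-theory and pushouts}, arXiv:2304.12812.

\bibitem{LM} A. Lindenstrauss and R. McCarthy, \emph{On the algebraic $K$-theory of formal power series}, J. K-Theory \textbf{10} (2012).

\bibitem{Lu} J. Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{On a nilpotence conjecture of J. P. May}, J. Topol. \textbf{8} (2015).

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

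\bibitem{Sp} M. Speirs, \emph{On the $K$-theory of truncated polynomial algebras, revisited}, Adv. Math. \textbf{366} (2020).

\bibitem{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. \textbf{113} (1987).

\bibitem{VdB} M. Van den Bergh, \emph{A note on graded $K$-theory}, Comm. Algebra \textbf{14} (1986).

\end{thebibliography}

\end{document}
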